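\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Arboreal networks and almost linear universal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\em $n$-universal} for a class $\mathcal C$ of graphs if it contains every member of $\mathcal C$ with at most $n$ vertices as an induced subgraph. The class is {\em almost linear} if it has $n$-universal graphs with at most $n^{1+o(1)}$ vertices or, equivalently, adjacency labels with $(1+o(1))\log n$ bits. Planar graphs and graphs of bounded treewidth form almost linear classes. In this paper we show that this does not extend to bounded clique-width or bounded twin-width: every $n$-universal graph for the cographs has $\Omega(n^{1.05})$ vertices. We also show that the cographs are the only obstruction within the distance-hereditary graphs. More precisely, a hereditary class of distance-hereditary graphs that omits some cograph has $n$-universal graphs with $n(\log n)^{O(1)}$ vertices. To prove this, we use the labelled arboreal networks of Huber, Moulton and Scholz, and we obtain the same dichotomy for symbolic arboreal maps over any finite set of symbols. Finally, we show that for clique-width $k$ the optimal exponent grows linearly with $k$.
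\end{abstract}

\section{Introduction}

Given a class $\mathcal C$ of graphs and an integer $n\ge 2$, a graph $U$ is {\em $n$-universal} for $\mathcal C$ if each member of $\mathcal C$ with at most $n$ vertices is isomorphic to an induced subgraph of $U$. We write $u_{\mathcal C}(n)$ for the least number of vertices in such a graph, and call $\mathcal C$ {\em almost linear} if $u_{\mathcal C}(n)\le n^{1+o(1)}$. Up to rounding, $\log_2 u_{\mathcal C}(n)$ is the number of bits needed to give the vertices of each member distinct codes so that adjacency can be decided from two codes alone \cite{KNR}. Well-known almost linear classes include the forests \cite{ADK}, the graphs of bounded treewidth \cite{GL} and the planar graphs \cite{DEG}.

These classes are {\em hereditary}, that is, closed under induced subgraphs, and they have only $2^{O(n)}$ non-isomorphic members on $n$ vertices. Whether such classes are always almost linear was asked several times (see \cite{GL,DEG,TW2} and the account in \cite{BDS}). Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii \cite{BDS} found counterexamples, but theirs are built from random graphs and have unbounded twin-width. This leaves open the classes of bounded twin-width, which have universal graphs of polynomial size \cite{TW2}, and in particular those of bounded clique-width.

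As far as we know, the question has remained open even for the {\em cographs}, which are the graphs of twin-width $0$ and also the graphs of clique-width at most $2$. For cographs, and for the larger class of distance-hereditary graphs, the best bounds that we are aware of are $\Omega(n\log n)$ and $O(n^2)$. The first already holds for disjoint unions of cliques \cite{ABR}. The second holds because distance-hereditary graphs are circle graphs, so that a vertex can be coded by the two ends of its chord.

Here we approach the problem through {\em arboreal networks}, which are, roughly speaking, directed trees with possibly many roots. Huber, Moulton and Scholz \cite{HMS} proved that a connected graph is Ptolemaic precisely if it records which leaves of some arboreal network share an ancestor. They then described the {\em symbolic arboreal maps}, which also record a label of the least common ancestor, by inserting labelled rooted trees into such a network. Their separation of shared ancestry from the labelled trees is what we shall use. It turns out that shared ancestry can always be encoded almost optimally, and that only the labelled trees can be expensive.

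In this paper, we first answer the above question in the negative, by showing that
$$
u_{\mathcal C}(n)\ \ge\ 2^{-11}\,n^{21/20}
$$
when $\mathcal C$ is the class of cographs (Theorem~\ref{thm-lower}). In our main result (Theorem~\ref{thm-main}), we then show that a hereditary class of distance-hereditary graphs is almost linear if and only if it omits some cograph, in which case $u_{\mathcal C}(n)\le n(\log n)^{O(1)}$. We do not determine the optimal exponent for cographs.

The closest earlier lower bound that we know of is due to Alstrup, Halvorsen and Larsen \cite{AHL}. They showed that $1.008\log_2 n-O(1)$ bits are needed if the codes of two vertices in a tree have to determine the {\em code} of their least common ancestor. We follow their strategy of showing that trees with different sequences of outdegrees can have few codes in common. The additional difficulty is that a cograph reveals only one bit about a least common ancestor, so that the same cograph can occur in two trees with quite different branchings.

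We proceed as follows. Section~\ref{sec-prel} contains definitions and some basic facts. In Section~\ref{sec-lower}, we prove the lower bound for cographs, leaving a numerical estimate to the Appendix. In Section~\ref{sec-point}, we show how a vertex of a rooted tree can cheaply describe several subtrees that contain it. We apply this to shared ancestry in Section~\ref{sec-share}, obtaining universal graphs with $O(n\log^8 n)$ vertices for the Ptolemaic graphs (Theorem~\ref{thm-ptol}). In Section~\ref{sec-char}, we characterize the almost linear families of symbolic arboreal maps (Theorem~\ref{thm-maps}) and deduce our main result. In Section~\ref{sec-cw}, we consider larger clique-width (Theorem~\ref{thm-cw}), and we end in Section~\ref{sec-disc} with some open problems.

\section{Preliminaries}\label{sec-prel}

All graphs are finite and simple, logarithms are to base $2$, and $[k]=\{1,\ldots,k\}$. We fix a finite non-empty set $M$ of {\em symbols} and an element $\odot\notin M$.

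A {\em symbolic map} on a finite non-empty set $X$ is a map $d:\binom X2\to M\cup\{\odot\}$. It {\em embeds} into a symbolic map $D$ on $Y$ if some injection $\phi:X\to Y$ satisfies $D(\phi(x),\phi(y))=d(x,y)$ for all distinct $x,y\in X$. For a family $\mathcal F$ of symbolic maps, $u_{\mathcal F}(n)$ is the least number of points of a symbolic map into which all members of $\mathcal F$ with at most $n$ points embed. Almost linear families are defined as for graphs. We view a graph as a symbolic map with value $1$ on edges and $0$ on non-edges.

Our upper bounds rest on the following standard observation \cite{KNR}. Suppose that the points of each $d\in\mathcal F$ with at most $n$ points can be given distinct {\em codes} in a fixed set $L$, so that $d(x,y)$ can be computed from the codes of $x$ and $y$ without knowing $d$. Then the computed values define a symbolic map on $L$ (pairs of codes that never occur together get any value), and so $u_{\mathcal F}(n)\le |L|$.

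Our terminology for networks is that of \cite{HMS}. An {\em arboreal network} on $X$, $|X|\ge2$, is an orientation $N$ of a tree with the following properties. The vertices of outdegree $0$, or {\em leaves}, are the elements of $X$ and have indegree $1$. The vertices of indegree $0$, or {\em roots}, have outdegree at least $2$. No vertex has both indegree and outdegree $1$. A vertex $v$ is an {\em ancestor} of $w$ if $N$ has a directed path, possibly of length $0$, from $v$ to $w$. The {\em shared ancestry graph} $\mathcal A(N)$ has vertex set $X$, two leaves being adjacent when they have a common ancestor.

\begin{lemma}\label{lm-basic}
Let $N$ be an arboreal network on $X$. Then:
\begin{itemize}
\item[(i)] $N$ has at most $4|X|$ vertices.
\item[(ii)] Distinct leaves $x,y$ have a common ancestor if and only if the path between them in the underlying tree consists of two directed paths that start at the same vertex $z$. In that case, every common ancestor of $x$ and $y$ is an ancestor of $z$.
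\end{itemize}
\end{lemma}

\begin{proof}
(i) In the underlying tree, the vertices of degree $1$ are the leaves. Those of degree $2$ are roots, so no two of them are adjacent. Suppressing them gives a tree with at most $2|X|-2$ vertices and $2|X|-3$ edges, and each of these edges accounts for at most one suppressed vertex.

(ii) The condition is clearly sufficient. Conversely, the directed paths from a common ancestor to $x$ and to $y$ coincide up to some vertex $z$. They are disjoint afterwards, as $N$ is an oriented tree. Their remaining parts thus form the path between $x$ and $y$, and the orientation of this path determines $z$.
\end{proof}

We denote the vertex $z$ in (ii) by $\mathrm{lca}(x,y)$. A {\em labelled} arboreal network is a pair $(N,t)$ where $t$ assigns a symbol to each vertex of outdegree at least $2$. It {\em explains} the map $d$ with $d(x,y)=t(\mathrm{lca}(x,y))$ if $x$ and $y$ have a common ancestor, and $d(x,y)=\odot$ otherwise. Such a map is a {\em symbolic arboreal map}, and it is a {\em symbolic ultrametric} \cite{BD} if $N$ can be taken to have one root. The cographs with at least two vertices are exactly the symbolic ultrametrics with values in $\{0,1\}$ \cite{CLS}. We call a family of symbolic arboreal maps {\em hereditary} if it contains every symbolic arboreal map that embeds into one of its members.

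A graph is {\em distance-hereditary} if each connected induced subgraph preserves distances. It is {\em Ptolemaic} if it is also chordal or, equivalently, if it is chordal and has no induced gem \cite{How}. We shall use the following result.

\begin{theorem}[{\cite[Theorem 6.4]{HMS}}]\label{thm-hms}
A connected graph with at least two vertices is Ptolemaic if and only if it equals $\mathcal A(N)$ for some arboreal network $N$.
\end{theorem}

The next fact is part of a characterization due to Scholz \cite{Sch}. We include its short proof.

\begin{proposition}\label{pr-dh}
For every distance-hereditary graph $G$ with at least two vertices, there is a symbolic arboreal map $d$ on $V(G)$, with symbols $0$ and $1$, such that the edges of $G$ are the pairs with value $1$.
\end{proposition}

\begin{proof}
We use induction, the case of two vertices being clear. By \cite{BM}, a connected distance-hereditary graph with at least two vertices has a vertex of degree $1$ or two {\em twins}, that is, vertices with the same neighbours apart from each other. The same then holds for $G$, since two isolated vertices are twins. So let $y$ be a twin of $x$, or a vertex whose only neighbour is $x$. Take a labelled arboreal network for $G-y$, and subdivide the arc entering $x$ by a new vertex $v$.

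In the first case, add the arc $(v,y)$, and label $v$ by $1$ if $x$ and $y$ are adjacent and by $0$ otherwise. Then $d(y,z)=d(x,z)$ for all other leaves $z$. In the second case, add a new root with label $1$ and children $v$ and $y$. Then $d(x,y)=1$, and $d(y,z)=\odot$ for all other leaves $z$. In neither case do the values on $G-y$ change.
\end{proof}

\section{Common restrictions of symbolic ultrametrics}\label{sec-lower}

In this section, we construct a random symbolic ultrametric with two symbols such that two independent samples have no large restriction in common. This will force any universal map to be large.

For a sequence $a=(a_1,\ldots,a_h)$, $h\ge1$, of integers greater than $1$, put $X_a=[a_1]\times\cdots\times[a_h]$. For distinct $x,y\in X_a$, let $\delta(x,y)$ be the first coordinate in which they differ, and put
$$
d_a(x,y)=\delta(x,y)\bmod 2 .
$$
This is a symbolic ultrametric. It is explained by the tree in which each vertex at depth $i-1$, $i\in[h]$, has $a_i$ children and label $i\bmod 2$.

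For $0\le i<i'$ with $i'-i$ odd, we put $a[i,i']=a_{i+1}a_{i+3}\cdots a_{i'}$. An {\em alignment} with $s\ge1$ steps is a sequence $(i_0,j_0),\ldots,(i_s,j_s)$ that starts at $(0,0)$ and in which all differences $i_r-i_{r-1}$ and $j_r-j_{r-1}$ are positive and odd. Its {\em weight} with respect to two sufficiently long sequences $a$ and $b$ is
$$
\prod_{r=1}^s H\big(a[i_{r-1},i_r],\,b[j_{r-1},j_r]\big),\qquad\mbox{where } H(A,B)=\frac{2AB}{A+B}.
$$
The following lemma deals with the different branchings mentioned in the introduction. Its proof averages two inequalities of Kraft type, one for each tree.

\begin{lemma}\label{lm-align}
Let $a$ and $b$ have lengths $h$ and $h'$. If a symbolic map $d$ on $X$ embeds into both $d_a$ and $d_b$, then some alignment with $i_s\le h$ and $j_s\le h'$ has weight at least $|X|$.
\end{lemma}

\begin{proof}
Fix the two embeddings, so that each point of $X$ has $a$-coordinates and $b$-coordinates. For $i\equiv j\pmod 2$, call a non-empty set $Y\subseteq X$ an {\em $(i,j)$-set} if its points agree in their first $i$ $a$-coordinates and in their first $j$ $b$-coordinates.

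We claim that if $Y$ is an $(i,j)$-set with $i<h$ and $j<h'$, then there is an $(i',j')$-set $Z$ such that $i'\le h$, $j'\le h'$, the differences $i'-i$ and $j'-j$ are positive and odd, and
$$
|Y|\le H\big(a[i,i'],b[j,j']\big)\,|Z|.
$$
The lemma follows by applying this claim repeatedly, starting from the $(0,0)$-set $X$. Indeed, the process stops when $i=h$ or $j=h'$, and the current set is then a single point.

To prove the claim, let $\Gamma$ be the graph on $Y$ whose edges are the pairs on which $d$ takes the value $i\bmod 2$. Let $Z$ be the vertex set of a component of $\Gamma$, and let $\delta$ refer to $a$-coordinates. For $z\in Z$ and $y\in Y-Z$, the number $\delta(z,y)-i$ is positive and odd. Let $i_Z$ be the maximum of $i+1$ and all these values $\delta(z,y)$. Then $i_Z\le h$, and $i_Z-i$ is positive and odd.

We first show that the points of $Z$ agree in their first $i_Z$ $a$-coordinates. Let $\{z,z'\}\subseteq Z$ be an edge of $\Gamma$, and put $e=\delta(z,z')$. Then $e-i$ is positive and even. Let $y\in Y-Z$. By parity, neither $\delta(z,y)$ nor $\delta(z',y)$ equals $e$. As $\delta(z,y)>e$ would imply $\delta(z',y)=e$, we obtain $\delta(z,y)=\delta(z',y)<e$. Since $Z$ is connected in $\Gamma$, it follows that $\delta(\cdot,y)$ is constant on $Z$. Hence $i_Z<\delta(z,z')$ for every edge $\{z,z'\}\subseteq Z$ of $\Gamma$, and the assertion follows by using connectedness once more.

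Now pick a point of $X_a$ uniformly at random. It agrees with the points of $Z$ in the coordinates $i+1,i+3,\ldots,i_Z$ with probability $1/a[i,i_Z]$. For distinct components $Z$ and $Z'$ these events are disjoint, because for $z\in Z$ and $z'\in Z'$ both of them prescribe the coordinate $\delta(z,z')$. Thus $\sum_Z 1/a[i,i_Z]\le1$.

Define $j_Z$ in the same way from the $b$-coordinates. As $i\equiv j\pmod 2$, the graph $\Gamma$ is the same. So each $Z$ is an $(i_Z,j_Z)$-set, and $\sum_Z1/b[j,j_Z]\le1$. Averaging the two inequalities gives
$$
\sum_Z \frac1{H(a[i,i_Z],b[j,j_Z])}\ \le\ 1\ =\ \sum_Z\frac{|Z|}{|Y|},
$$
and therefore some component $Z$ is as claimed.
\end{proof}

Next, let $\xi$ be a random variable that takes the values $2,8,32$ with probabilities $\frac12,\frac14,\frac14$, and put $\mu=\E[\xi^{-19/5}]$. For $k,l\ge0$, let $A_k$ and $B_l$ be products of $k+1$ and $l+1$ copies of $\xi$, respectively, all copies being independent. We require the following estimate, which is proved in the Appendix.

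\begin{lemma}\label{lm-num}
We have $\displaystyle S:=\sum_{k,l\ge0}\mu^{k+l}\,\E\big[H(A_k,B_l)^8\,(A_kB_l)^{-19/5}\big]<0.98$.
\end{lemma}

\begin{theorem}\label{thm-lower}
Let $n\ge2$, and let $D$ be a symbolic map on $Y$ into which every symbolic ultrametric with at most $n$ points and values in $\{0,1\}$ embeds. Then $|Y|\ge2^{-11}n^{21/20}$. In particular, every $n$-universal graph for the cographs has at least this many vertices.
\end{theorem}

\begin{proof}
We may assume that $n\ge32$, as otherwise the bound is less than $1$. Let $a_1,a_2,\ldots$ and $b_1,b_2,\ldots$ be independent copies of $\xi$. Let $a$ and $b$ be the longest initial segments of these two sequences whose products are at most $n$. Then $n/32<|X_a|\le n$.

For each possible value of $a$, fix an embedding of $d_a$ into $D$, and denote its image by $I_a$. Put $\kappa=|I_a\cap I_b|$. As $a$ and $b$ are independent and identically distributed, the Cauchy--Schwarz inequality gives
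\begin{equation}\label{eq-cs}
\E[\kappa]=\sum_{y\in Y}\Pr[y\in I_a]^2\ \ge\ \frac{(\E|I_a|)^2}{|Y|}\ \ge\ \frac{n^2}{2^{10}|Y|}.
\end{equation}

If $\kappa>0$, then the restriction of $D$ to $I_a\cap I_b$ embeds into both $d_a$ and $d_b$. By Lemma~\ref{lm-align}, some alignment then has weight $W\ge\kappa$ and satisfies $a_1\cdots a_{i_s}\le n$ and $b_1\cdots b_{j_s}\le n$. Hence
$$
\kappa^8\le n^{38/5}\sum W^8\,(a_1\cdots a_{i_s}\,b_1\cdots b_{j_s})^{-19/5},
$$
where the sum is over all alignments, and the weights $W$ refer to the two infinite sequences.

For a fixed alignment, the summand is a product with one factor for each step. These factors involve disjoint sets of variables and so are independent. Consider a step with differences $2k+1$ and $2l+1$. Of its variables, $k+1$ form the first argument of $H$, another $l+1$ form the second, and the remaining $k+l$ occur only with exponent $-19/5$. The expectation of its factor is therefore the $(k,l)$-term of $S$. Consequently, the alignments with $s$ steps contribute $S^s$ in total, and Lemma~\ref{lm-num} yields
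$$
\E[\kappa^8]\le n^{38/5}\sum_{s\ge1}S^s\le 49\,n^{38/5}.
$$
By Jensen's inequality, $\E[\kappa]\le2n^{19/20}$. Together with (\ref{eq-cs}), this proves the theorem.
\end{proof}

\section{Pointers in rooted trees}\label{sec-point}

We now turn to upper bounds. In this section, we place the vertices of a rooted tree on a line so that certain subtrees have short descriptions. Heavy paths \cite{ST} and rounded interval lengths are familiar from ancestry labelling (see e.g.\ \cite{DKR}). We need a version in which a vertex describes the subtrees of several vertices above it.

Let $T$ be a rooted tree. We write $T(v)$ for the set of vertices in the subtree rooted at $v$, and $v^+$ for the parent of $v$. A {\em $k$-pointer system} assigns to each vertex $v$ a set $P(v)$ of at most $k$ vertices on the path from $v$ to the root, such that
$$
P(v)\subseteq P(v^+)\cup\{v\}
$$
whenever $v$ is not the root.

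\begin{lemma}\label{lm-point}
For all $k\ge1$ and $m\ge2$, there is a set $\Lambda$ of $O(k\log^2m)$ numbers with the following property. Let $T$ be a rooted tree with at most $m$ vertices and a $k$-pointer system $P$. Then there is an injection $f:V(T)\to[2m]$ such that, for all $v\in V(T)$ and $u\in P(v)$, there are $\lambda,\lambda'\in\Lambda$ with
$$
T(u)=\{w\in V(T)\,:\,f(v)-\lambda\le f(w)\le f(v)+\lambda'\}.
$$
\end{lemma}

\begin{proof}
Put $\ell=1+\log m$, $\varepsilon=1/(2(k+1)\ell)$ and $\theta=1-1/(2\ell)$. Let $\Lambda$ consist of $0$ and the numbers $(1+\varepsilon)^j$, $0\le j\le\lceil\log_{1+\varepsilon}(2m)\rceil$. This set has the stated size. For every integer $0\le g\le2m$, it contains a number between $g$ and $(1+\varepsilon)g$.

For each vertex with children, call one child with a largest subtree {\em heavy} and the others {\em light}. The edges to heavy children partition $V(T)$ into {\em heavy paths}. For each heavy path $v_1,\ldots,v_s$, listed from the top, we recursively construct a row $R(v_1)$ of cells. Each vertex in $T(v_1)$ occupies its own cell, and the other cells are empty.

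Let $B_i$ consist of a cell for $v_i$ followed by the rows $R(w)$ of the light children $w$ of $v_i$. Start with $B_1B_2\cdots B_s$. Note that $T(v_i)$ is the set of vertices in the cells from $v_i$ to $v_s$. For $i=s,\ldots,1$ in turn, insert $\lfloor\varepsilon g_i\rfloor$ empty cells immediately before $v_i$. Here $g_i$ is the largest distance in the row from $v_i$ to a vertex $v$ with $v_i\in P(v)$, or $0$ if there is no such vertex. Later insertions do not change $g_i$. Finally, let $L$ be the number of cells from $v_1$ to $v_s$, and append $\lfloor\varepsilon L\rfloor$ empty cells.

We next bound the length of the row. For $j<s$, let $L_j$ be the distance from $v_j$ to $v_{j+1}$ in the row, and put $L_s=1$, so that $\sum_jL_j=L$. If $v_i\in P(v)$ and $v$ lies in $B_j$, then the defining property of $P$ implies that $v_i$ belongs to each of $P(v_i),\ldots,P(v_j)$. Hence $g_i\le\sum_{j:\,v_i\in P(v_j)}L_j$, and so $\sum_ig_i\le kL$. We have thus added at most $(k+1)\varepsilon|R(v_1)|$ cells, that is,
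$$
\theta\,|R(v_1)|\le s+\sum_w|R(w)|,
$$
where $w$ ranges over the light children of $v_1,\ldots,v_s$. Since $|T(w)|\le|T(v_1)|/2$ for each such $w$, induction gives $|R(v_1)|\le|T(v_1)|\,\theta^{-1-\log|T(v_1)|}$. By Bernoulli's inequality, $\theta^\ell\ge1/2$. So the row of the root has at most $2m$ cells. Let $f(v)$ be the position of $v$ in that row.

Now let $u\in P(v)$, say $u=v_i$ in the above notation. Put $g=f(v)-f(v_i)$ and $g'=f(v_s)-f(v)$, so that $0\le g\le g_i$ and $0\le g'\le L$. Choose $\lambda,\lambda'\in\Lambda$ with $g\le\lambda\le(1+\varepsilon)g$ and $g'\le\lambda'\le(1+\varepsilon)g'$. The resulting interval contains all cells from $v_i$ to $v_s$. It contains at most $\lfloor\varepsilon g_i\rfloor$ further cells on the left and at most $\lfloor\varepsilon L\rfloor$ on the right, and all of these are empty.
\end{proof}

We call $(\lambda,\lambda')$ a {\em pointer} from $v$ to $u$. Given this pointer, $f(v)$ and $f(w)$, we can decide whether $w\in T(u)$.

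\section{Encoding shared ancestry}\label{sec-share}

In this section, we show that two pointers per leaf suffice to recover the shared ancestry graph of an arboreal network, however many roots it has.

Let $(N,t)$ be a labelled arboreal network on $X$ that explains $d$. Choose a root $\rho$ of $N$, and let $T$ be the underlying tree of $N$, rooted at $\rho$. From now on, the words parent, child, above and below refer to $T$. We call a vertex $v\ne\rho$ {\em descending} if $(v^+,v)$ is an arc of $N$, and {\em ascending} if $(v,v^+)$ is. The vertex $\rho$ is neither. Note that all leaves are descending.

On the path from a vertex $v$ to $\rho$, with $v$ included, let $\alpha(v)$ be the first vertex that is not descending, and let $\gamma(v)$ be the first that is not ascending. Put $\beta(v)=\gamma(\alpha(v))$. Thus, walking up from a leaf $x$, we go against the arcs until we reach $\alpha(x)$, and then along the arcs until we reach $\beta(x)$. The vertex $\alpha(x)$ has outdegree at least $2$, so it carries a label.

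\begin{proposition}\label{pr-split}
Let $x,y\in X$ be distinct, and let $c$ be the lowest vertex with $x,y\in T(c)$. Then $\alpha(x)=\alpha(y)$ if and only if $y\in T(\alpha(x))$ and $x\in T(\alpha(y))$, and in that case $d(x,y)=t(c)$. If $\alpha(x)\ne\alpha(y)$, then
$$
d(x,y)=\begin{cases}
t(\alpha(x))&\mbox{if } x\in T(\alpha(y))\mbox{ and } y\in T(\beta(x)),\\
t(\alpha(y))&\mbox{if } y\in T(\alpha(x))\mbox{ and } x\in T(\beta(y)),\\
\odot&\mbox{otherwise.}
\end{cases}
$$
\end{proposition}

\begin{proof}
We have $y\in T(\alpha(x))$ precisely if the walk from $x$ up to $c$ only goes against the arcs, and then $\alpha(x)=\alpha(c)$. We have $y\in T(\beta(x))$ precisely if this walk first goes against the arcs and then along them, where the second part may be empty. The same holds with $x$ and $y$ exchanged.

The stated equivalence follows. Moreover, if $\alpha(x)=\alpha(y)$, then both paths from $c$ are directed, and so $\mathrm{lca}(x,y)=c$.

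Suppose that $\alpha(x)\ne\alpha(y)$. By Lemma~\ref{lm-basic}(ii) and the first paragraph, $\mathrm{lca}(x,y)$ exists and lies on the path from $x$ to $c$ if and only if $x\in T(\alpha(y))$ and $y\in T(\beta(x))$. In that case $y\notin T(\alpha(x))$. So the walk from $x$ to $c$ changes from going against the arcs to going along them at $\alpha(x)$, whence $\mathrm{lca}(x,y)=\alpha(x)$. The second case is symmetric. If neither case holds, then $x$ and $y$ have no common ancestor.
\end{proof}

\begin{lemma}\label{lm-three}
The sets $P_0(v)=\{\alpha(v),\beta(v),\gamma(v)\}$ form a $3$-pointer system in $T$.
\end{lemma}

\begin{proof}
If $v$ is descending, then $\alpha(v)=\alpha(v^+)$, $\beta(v)=\beta(v^+)$ and $\gamma(v)=v$. If $v$ is ascending, then $\alpha(v)=v$ and $\beta(v)=\gamma(v)=\gamma(v^+)$.
\end{proof}

This is already enough to deal with Ptolemaic graphs.

\begin{theorem}\label{thm-ptol}
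The Ptolemaic graphs have $n$-universal graphs with $O(n\log^8n)$ vertices.
\end{theorem}

\begin{proof}
Given a Ptolemaic graph with at most $n$ vertices, add a new vertex adjacent to one vertex in each component. The new edges are bridges, so they lie in no cycle or gem, and the resulting connected graph is Ptolemaic. By Theorem~\ref{thm-hms} and Lemma~\ref{lm-basic}(i), it equals $\mathcal A(N)$ for an arboreal network $N$ with at most $m=4(n+1)$ vertices.

Label $N$ with a single symbol, and apply Lemma~\ref{lm-point} to $P_0$. Let the code of a leaf $x$ consist of $f(x)$ and the pointers from $x$ to $\alpha(x)$ and $\beta(x)$. By Proposition~\ref{pr-split}, two codes determine whether their leaves are adjacent. There are at most $2m|\Lambda|^4=O(n\log^8n)$ codes.
\end{proof}

\section{Characterizing almost linear families}\label{sec-char}

In this section, we prove our main result. In view of Proposition~\ref{pr-split}, it remains to recover the label $t(c)$ when $\alpha(x)=\alpha(y)$. We show that boundedly many further pointers suffice, unless two symbols alternate along a deep binary tree.

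For distinct $p,q\in M$ and $j\ge0$, let $d^{pq}_j$ be the symbolic map on $\{0,1\}^j$ that has value $p$ on pairs which first differ in an odd coordinate, and value $q$ on all other pairs. Note that $d^{pq}_j$ embeds into $d^{pq}_{j+1}$. Also, $d^{pq}_{j+1}$ consists of two copies of $d^{qp}_j$ with all values between the copies equal to $p$.

\begin{lemma}\label{lm-alt}
Every symbolic ultrametric with $s$ points and values in $\{p,q\}$ embeds into $d^{pq}_{2s}$.
\end{lemma}

\begin{proof}
The root of an explaining tree yields a partition of the points into two non-empty parts with a constant value between them. Each part embeds into $d^{pq}_{2s-2}$, either by induction or because it is a single point. Prefix the images of the first part by $00$. Prefix those of the second by $10$ if the constant value is $p$, and by $01$ if it is $q$.
\end{proof}

\begin{proposition}\label{pr-upper}
Let $h\ge1$, and let $\mathcal F$ be the family of symbolic arboreal maps into which none of the maps $d^{pq}_h$ embeds. Then $u_{\mathcal F}(n)=O(n(\log n)^C)$, where $C$ and the implicit constant depend only on $h$ and $|M|$.
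\end{proposition}

\begin{proof}
Let $(N,t)$ explain a member $d$ of $\mathcal F$ with at most $n$ points. We use the notation of Section~\ref{sec-share}.

For a vertex $v$, let $Y(v)$ be the set of leaves in $T(v)$ that have $v$ as an ancestor in $N$. For distinct $p,q\in M$, let $r_{pq}(v)$ be the largest $j$ such that $d^{pq}_j$ embeds into the restriction of $d$ to $Y(v)$, with $r_{pq}(v)=-1$ if $Y(v)=\emptyset$. Then $-1\le r_{pq}(v)<h$. Let $\sigma(v)$ be the tuple of all these numbers, and call $v$ {\em critical} if it is descending and $\sigma(v)\ne\sigma(v^+)$.

Let $Q(v)$ be the set of critical vertices on the path from $v$ to $\alpha(v)$. For a descending vertex $w$ we have $Y(w)\subseteq Y(w^+)$. So no entry of $\sigma$ decreases as we go up this path, and hence $|Q(v)|\le h|M|^2$. Put
$$
P(v)=P_0(v)\cup\{v\}\cup Q(v)\cup\{u^+\,:\,u\in Q(v)\}.
$$
If $v$ is ascending, then $Q(v)=\emptyset$. If $v$ is descending, then $Q(v)\subseteq Q(v^+)\cup\{v\}$. As $v^+\in P(v^+)$, it follows from Lemma~\ref{lm-three} that $P$ is a $k$-pointer system for $k=4+2h|M|^2$.

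Apply Lemma~\ref{lm-point} with $m=4n$. The code of a leaf $x$ consists of $f(x)$ and a list with one entry for each $u\in P(x)$, ordered from bottom to top. The entry for $u$ contains the pointer from $x$ to $u$, the tuple $\sigma(u)$, and the label $t(u)$ if there is one. It also records which of $u=\alpha(x)$, $u=\beta(x)$ and $u\in Q(x)$ hold. There are $O(n(\log n)^{4k})$ possible codes.

We now compute $d(x,y)$ from the codes of distinct leaves $x$ and $y$. By Proposition~\ref{pr-split}, we can decide whether $\alpha(x)=\alpha(y)$, and we can compute $d(x,y)$ if this is not the case. So suppose that $\alpha(x)=\alpha(y)$. Let $c$ be as in that proposition, so that $d(x,y)=t(c)$. Let $x'$ and $y'$ be the children of $c$ with $x\in T(x')$ and $y\in T(y')$. Both are descending.

The vertex $x'$ is critical if and only if some $u\in Q(x)$ satisfies $y\in T(u^+)-T(u)$. We can test this, since the entry for $u^+$ immediately follows that for $u$. If there is such a vertex $u$, then $c=u^+$, and we read $t(c)$ from the code of $x$. The same applies to $y'$.

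Suppose finally that neither is critical, so that $\sigma(x')=\sigma(y')=\sigma(c)$. Let $u$ be the lowest vertex in $Q(x)\cup\{\alpha(x)\}$ with $y\in T(u)$. All vertices other than $u$ on the path from $c$ to $u$ are descending and not critical. Thus $\sigma(c)=\sigma(u)$, and we can obtain this tuple from the codes.

We claim that $\sigma(c)$ determines $p=t(c)$. Let $q\in M-\{p\}$, and put $j=r_{qp}(c)$. Each of the disjoint subsets $Y(x')$ and $Y(y')$ of $Y(c)$ contains a copy of $d^{qp}_j$, and all values of $d$ between these two sets equal $p$. So $Y(c)$ contains a copy of $d^{pq}_{j+1}$. Therefore
$$
r_{pq}(c)>r_{qp}(c)\quad\mbox{for all } q\in M-\{p\}.
$$
At most one symbol $p$ has this property, which proves the claim and the proposition.
\end{proof}

We can now combine the upper and lower bounds.

\begin{theorem}\label{thm-maps}
For a hereditary family $\mathcal F$ of symbolic arboreal maps, the following are equivalent:
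\begin{itemize}
\item[(i)] For any two distinct $p,q\in M$, some symbolic ultrametric with values in $\{p,q\}$ is not in $\mathcal F$.
\item[(ii)] $u_{\mathcal F}(n)=O(n(\log n)^C)$ for some constant $C$.
\item[(iii)] $\mathcal F$ is almost linear.
\end{itemize}
If they fail, then $u_{\mathcal F}(n)\ge2^{-11}n^{21/20}$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Suppose that (i) holds. As $M$ is finite and $\mathcal F$ is hereditary, Lemma~\ref{lm-alt} provides some $h$ such that no map $d^{pq}_h$ embeds into a member of $\mathcal F$. So (ii) follows from Proposition~\ref{pr-upper}. Clearly, (ii) implies (iii). If (i) fails for $p$ and $q$, then Theorem~\ref{thm-lower}, with these symbols in place of $0$ and $1$, gives the stated lower bound. Hence (iii) fails too.
\end{proof}

\begin{theorem}\label{thm-main}
For a hereditary class $\mathcal C$ of distance-hereditary graphs, the following are equivalent:
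\begin{itemize}
\item[(i)] Some cograph is not in $\mathcal C$.
\item[(ii)] $u_{\mathcal C}(n)=O(n(\log n)^C)$ for some constant $C$.
\item[(iii)] $\mathcal C$ is almost linear.
\end{itemize}
If they fail, then $u_{\mathcal C}(n)\ge2^{-11}n^{21/20}$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Suppose that $\mathcal C$ omits a cograph $F$ with $s\ge2$ vertices. Let $G\in\mathcal C$ have at least two vertices, and let $d$ be a map for $G$ as in Proposition~\ref{pr-dh}. If $d^{01}_{2s}$ or $d^{10}_{2s}$ embedded into $d$, then by Lemma~\ref{lm-alt} so would $F$, and $F$ would be an induced subgraph of $G$. This is impossible as $\mathcal C$ is hereditary.

By Proposition~\ref{pr-upper}, there is therefore a symbolic map $D$ with $O(n(\log n)^C)$ points into which all such maps $d$ with at most $n$ points embed. The pairs on which $D$ has value $1$ are the edges of an $n$-universal graph for $\mathcal C$. Thus (i) implies (ii). Again (ii) implies (iii), and the remaining assertions follow from Theorem~\ref{thm-lower}.
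\end{proof}

\section{Graphs of bounded clique-width}\label{sec-cw}

In this section, we show that no single exponent serves for all classes of bounded clique-width. Recall that a graph has {\em clique-width} at most $k$ if it can be built from single vertices, using $k$ colours, by taking disjoint unions, adding all edges between two colour classes, and recolouring a colour class \cite{CO}. We denote the class of these graphs by $\mathcal W_k$.

We again use labelled trees, but the symbols are now binary relations. The proof adapts the squaring argument that Gavoille, Peleg, P\'erennes and Raz \cite{GPPR} introduced for distance labelling in trees.

\begin{theorem}\label{thm-cw}
For all $k\ge1$ and $n\ge2k$, we have $u_{\mathcal W_{2k}}(n)\ge\big(\frac n{2k}\big)^{k/2}$.
\end{theorem}

\begin{proof}
Let $j\ge0$, and choose a relation $R_w\subseteq[k]\times[k]$ for each binary word $w$ of length less than $j$. Define a graph on $\{0,1\}^j\times[k]$ whose edges are the pairs $\{(w0s,i),(w1s',i')\}$ with $(i,i')\in R_w$, where $s$ and $s'$ are any words of the appropriate length. We say that such a graph has {\em depth} $j$.

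It can be built with $2k$ colours so that each vertex $(s,i)$ ends up with colour $i$. Indeed, for $j\ge1$ we build the two halves given by the first letter, recolour the second half using $k+1,\ldots,2k$, take the union, add the edges prescribed by the relation of the empty word, and restore the colours.

Let $U$ be $n$-universal for $\mathcal W_{2k}$, and let $e(G)$ be the number of embeddings of a graph $G$ into $U$ as an induced subgraph. Given $G$ of depth $j$, the choices of relations for the words of length $j$ yield $2^{k^22^j}$ distinct graphs $G'$ of depth $j+1$, all on the same vertex set. In each $G'$, the vertices whose word ends in $0$ induce a copy of $G$, and so do those whose word ends in $1$. An embedding of $G'$ thus gives an ordered pair of embeddings of $G$. This pair determines the embedding, and hence also $G'$. It follows that $\sum_{G'}e(G')\le e(G)^2$. So some $G'$ satisfies
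$$
e(G')^{1/(k2^{j+1})}\le2^{-k/2}\,e(G)^{1/(k2^j)}.
$$

The graph of depth $0$ has at most $|V(U)|^k$ embeddings. After $h=\lfloor\log(n/k)\rfloor$ steps we reach a member of $\mathcal W_{2k}$ with at most $n$ vertices, which has at least one embedding. Hence $1\le2^{-kh/2}|V(U)|$, and the theorem follows as $2^h\ge n/(2k)$.
\end{proof}

The exponent in Theorem~\ref{thm-cw} is optimal up to a constant factor, by the usual recursive encoding (cf.\ \cite{Spi}). A member of $\mathcal W_k$ with $n\ge2$ vertices has a vertex partition into sets $A,B$ of size at most $2n/3$ such that $A$ splits into at most $k$ classes, the vertices in each class having the same neighbours in $B$. One bit for the side and $k$ further bits per vertex determine all edges between $A$ and $B$. Recursing on both sides gives $u_{\mathcal W_k}(n)\le n^{O(k)}$.

\section{Discussion}\label{sec-disc}

We have shown that bounded clique-width does not guarantee almost linear universal graphs, and we have used arboreal networks to determine which hereditary classes of distance-hereditary graphs have them.

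The most immediate open problem is to find the optimal exponent for cographs, which lies between $1.05$ and $2$. The distribution of $\xi$ was chosen to keep the calculation short, and we have no reason to believe that the lower bound is sharp. It would also be good to know whether the distance-hereditary graphs have the same exponent as the cographs, and whether a gap like that in Theorem~\ref{thm-main} exists for all hereditary classes of bounded clique-width.

Our lower bound also has a consequence for superpatterns of permutation classes, as studied in \cite{BCDE}. Every cograph is the inversion graph of a separable permutation \cite{BBL}, and a pattern in a permutation gives an induced subgraph of its inversion graph. Theorem~\ref{thm-lower} therefore implies the following.

\begin{corollary}
A permutation that contains every separable permutation of length $n$ as a pattern has length at least $2^{-11}n^{21/20}$.
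\end{corollary}

Finally, we have not tried to optimize the powers of $\log n$ in our upper bounds. For Ptolemaic graphs, the gap between $\Omega(n\log n)$ and $O(n\log^8n)$ remains to be closed.

\section{Appendix}

Here we prove Lemma~\ref{lm-num}. We write each term of $S$ as an inner product, which reduces the estimate to the term with $k=l=0$.

\medskip
\noindent{\em Proof of Lemma~\ref{lm-num}.}
For $A,B>0$, put $K(A,B)=2^8(AB)^4/(A+B)^8$, so that
$$
H(A,B)^8(AB)^{-19/5}=K(A,B)\,(AB)^{1/5}.
$$
Let $g(z)=(2^8/7!)^{1/2}z^4e^{-z}$. Since $\int_0^\infty z^7e^{-(A+B)z}\,dz=7!/(A+B)^8$, we have
$$
K(A,B)=\int_0^\infty g(Az)\,g(Bz)\,\frac{dz}z.
$$
We work in the space $L^2((0,\infty),dz/z)$, whose norm is invariant under dilations of $z$. Put $F_k(z)=\E[A_k^{1/5}g(A_kz)]$. As $A_k$ and $B_l$ are independent,
$$
S=\sum_{k,l\ge0}\mu^{k+l}\langle F_k,F_l\rangle .
$$
Moreover, $F_{k+1}(z)=\E[\xi^{1/5}F_k(\xi z)]$. The triangle inequality therefore gives $\|F_{k+1}\|\le\nu\|F_k\|$, where $\nu=\E[\xi^{1/5}]$. Provided that $\mu\nu<1$, the Cauchy--Schwarz inequality now yields
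$$
S\le\frac{\|F_0\|^2}{(1-\mu\nu)^2}.
$$

It remains to insert the numbers. For $A=2,8,32$, the quantity $\Pr[\xi=A]\,A^{1/5}$ is at most $0.575$, $0.379$ and $0.5$, respectively. So $\nu<1.46$. Also,
$$
\mu=\tfrac12\,2^{-19/5}+\tfrac14\,2^{-57/5}+\tfrac14\,2^{-19}<0.037,
$$
and hence $\mu\nu<0.055$. Finally, $K(A,A)=1$, $K(2,8)=K(8,32)=(4/5)^8<0.168$ and $K(2,32)=(8/17)^8<0.003$. Thus
$$
\|F_0\|^2\le0.575^2+0.379^2+0.5^2+2(0.168)(0.379)(0.575+0.5)+2(0.003)(0.575)(0.5)<0.87.
$$
We conclude that $S<0.87/0.945^2<0.98$. \qed

\end{document}
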